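\documentclass{amsart}
\usepackage{fullpage,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\let\leq\leqslant \let\geq\geqslant
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\X}{\mathfrak{X}_\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\lexc}{\leqslant_{\rm exc}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

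\title[Optimal Arakelov--Nevanlinna inequalities]{Optimal Arakelov--Nevanlinna inequalities for variations of Hodge structures with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constants in the Second Main Theorem of Brotbek and Brunebarbe for pairs $(X,D)$ such that $X\setminus D$ carries a variation of complex polarized Hodge structures. We make no assumption on the monodromy. Each point where a holomorphic curve meets $D$ is counted with an explicit weight, which depends on the eigenvalues of the local monodromy and on the limit mixed Hodge structure. For all Hodge numbers and all types of degeneration, we prove that this weight cannot be lowered.

In particular, along an entire curve, the characteristic function of the Griffiths line bundle of a variation of length $w$ is bounded, up to the usual error term, by $(w+1)^2/8$ times the counting function of the conductor, whatever the rank. We also obtain the optimal inequality for the determinant of each step of the Hodge filtration.
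\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and $D\subset X$ a normal crossing divisor. Let $\V=(\cL,\cF^\bullet,Q)$ be a variation of complex polarized Hodge structures (a \emph{variation}, for short) on $X\setminus D$, with Hodge numbers $\bh=(h^0,\dots,h^w)$. A holomorphic curve in $X$ along which $\V$ moves quickly has to meet $D$ often, and Brotbek and Brunebarbe \cite{BB} turned this principle into a Second Main Theorem. We ask how much a single intersection point can contribute to such an inequality, and we give the exact answer.

Our notation is essentially that of \cite{BB}. A \emph{parabolic Riemann surface} is a connected non-compact Riemann surface $B$ with a continuous proper function $\sigma:B\to[0,\infty)$ whose logarithm is harmonic off a compact set. Put $B(\rho)=\{\sigma<\rho\}$ and, for a measure $\Theta$ on $B$,
\[
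T_\Theta(r)=\int_1^r\Theta(B(\rho))\,\frac{d\rho}{\rho},\qquad \X(r)=\int_1^r\chi(B(\rho))\,\frac{d\rho}{\rho}.
\]
Let $f:B\to X$ be a non-constant holomorphic map with $f(B)\not\subset D$. If $L$ is a line bundle or a real $(1,1)$-class on $X$, represented by a smooth form $\Omega$, then $T_{f,L}=T_{f^*\Omega}$ is well defined up to a bounded function. The counting measure of the set $f^{-1}(D)$ gives the function $N^{[1]}_{f,D}$. The symbol $\lexc$ denotes an inequality valid for $r$ outside a set of finite Lebesgue measure. We write $S_f(r)$ for any term $O(\log r+\log^+T_{f,A}(r))$, where $A$ is ample.

The Griffiths line bundle $L=\bigotimes_p\det\cF^p$ has a canonical extension $\bar L$ to $X$. This is the Deligne--Schmid extension when the local monodromies are unipotent, and a real $(1,1)$-class in general (Section \ref{ssec:extension}). In the unipotent case, \cite[Theorem 1.1]{BB} states that
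\begin{equation}\label{eq:BB}
T_{f,\bar L}(r)\lexc\frac{w^2\cdot\rk\cL}{4}\big(N^{[1]}_{f,D}(r)-\X(r)\big)+S_f(r).
\end{equation}

\subsection{The optimal Arakelov--Nevanlinna inequality}
For a variation on a punctured disc with coordinate $t$, the bundles $\cE^p=\cF^p/\cF^{p+1}$ have adapted holomorphic frames, made of sections $\epsilon_v$ with
\[
|\epsilon_v|^2\asymp|t|^{2\alpha_v}\big|\log|t|\big|^{\ell_v},\qquad \alpha_v\in[0,1),\quad \ell_v\in\Z .
\]
If $\epsilon_v$ is a section of $\cE^p$, we say that $v$ has \emph{level} $p_v=p$. The family $\tau$ of all triples $v=(p_v,\alpha_v,\ell_v)$ is the \emph{local type} of the variation (Section \ref{sec:Hodge}). It records the Hodge numbers of the limit mixed Hodge structure on each generalized eigenspace of the monodromy. For $u,v\in\tau$ with $p_u=p_v-1$, and with $\{\cdot\}$ denoting the fractional part, set
\begin{equation}\label{eq:pi}
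\pi(v,u)=\begin{cases}1&\text{if }\alpha_u=\alpha_v\text{ and }\ell_u\leq\ell_v-2,\\ \{\alpha_v-\alpha_u\}&\text{otherwise.}\end{cases}
\end{equation}
A \emph{chain} is a sequence $(v_1,\dots,v_n)$ of elements of $\tau$ whose levels drop by one at each step. We define
\begin{equation}\label{eq:c}
c(\tau)=\max\sum_{(v_1,\dots,v_n)}\ \sum_{j=1}^{n-1}\frac{j(n-j)}2\,\pi(v_j,v_{j+1}),
\qquad
c(\bh)=\frac12\sum_{i>j}(i-j)\min(h^j,\dots,h^i).
\end{equation}
The maximum is over the partitions of $\tau$ into chains, and the outer sum is over the chains of the partition. Finally, let $\tau_z$ be the local type of $f^*\V$ at $z\in f^{-1}(D)$, and put
\[
N^c_f(r)=\int_1^r\sum_{z\in B(\rho)\cap f^{-1}(D)}c(\tau_z)\,\frac{d\rho}\rho .
\]

\begin{theorem}\label{thm:main}
Let $X$, $D$ and $\V$ be as above, with arbitrary local monodromies. For every parabolic Riemann surface $B$ and every non-constant holomorphic map $f:B\to X$ with $f(B)\not\subset D$,
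\[
T_{f,\bar L}(r)\lexc N^c_f(r)-c(\bh)\,\X(r)+S_f(r).
\]
\end{theorem}

None of the coefficients can be improved.

\begin{theorem}\label{thm:optimal}
Fix $\bh$. Let $\gamma$ be a real number and $\tau\mapsto\gamma(\tau)$ a bounded function on the local types with Hodge numbers $\bh$. Suppose that Theorem \ref{thm:main} remains true with $\gamma$ and $\gamma(\tau)$ in place of $c(\bh)$ and $c(\tau)$. Then
\[
\gamma\geq c(\bh)\qquad\text{and}\qquad\gamma(\tau)\geq c(\tau)\ \text{ for every }\tau .
\]
For the second conclusion it is enough to assume the inequality for entire curves $\C\to X$. If the inequality is assumed for all $B$ but only for unipotent local monodromies, both conclusions hold, the second for all unipotent $\tau$.
\end{theorem}

To compare with \eqref{eq:BB}, let $M$ be the monodromy at a point of type $\tau$. We will see that
\begin{equation}\label{eq:bounds}
c(\tau)\leq c(\bh)\leq\frac{w(w+2)}{12}\rk\cL,
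\qquad
c(\tau)\leq b_w\cdot\rk(M-1),\quad\text{where } b_w=\frac12\Big\lfloor\frac{(w+1)^2}4\Big\rfloor .
\end{equation}
Since $\X(r)\leq O(\log r)$, Theorem \ref{thm:main} implies \eqref{eq:BB}. For an entire curve it also gives an analogue of Szpiro's inequality, with a constant independent of the rank:
\[
T_{f,\bar L}(r)\lexc b_w\int_1^r\sum_{|z|<\rho}\rk(M_z-1)\,\frac{d\rho}\rho+S_f(r),
\]
where $M_z$ is the monodromy of $f^*\V$ around $z$.

\begin{remark}
The constant in \eqref{eq:BB} comes from a bound on the holomorphic sectional curvature of the Griffiths--Schmid metric. The sharp curvature bound was found by Li \cite{Li}; see \cite{BCGT} for other groups. Combined with \cite[Theorem 1.8]{BB}, it gives \eqref{eq:BB} with the constant $c(\bh)$. Thus the number $c(\bh)$ is not new, and this is the best earlier form of the inequality that we know. What is new here is the weight $c(\tau)$ and its optimality. The extension of \eqref{eq:BB} to quasi-unipotent monodromies is indicated in \cite[Remark 1.3]{BB}. Related Second Main Theorems, for other targets or sources, are due to Sun \cite{Sun}, Dong \cite{Dong} and Derand \cite{Der}. A Nevanlinna theory for period maps was also proposed by Kato \cite{Kato}.
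\end{remark}

\begin{remark}
For a variation on a Riemann surface, let $r_{ij}$ be the generic rank of the iterated Higgs field from $\cE^i$ to $\cE^j$, and put $c(\V)=\frac12\sum_{i>j}(i-j)r_{ij}\leq c(\bh)$. On a compact curve of genus $g$ with punctures $s$, our proof gives
\begin{equation}\label{eq:alg}
\deg\bar L\leq c(\V)(2g-2)+\sum_sc(\tau_s).
\end{equation}
In the Arakelov inequalities of Deligne, Peters, Jost--Zuo, Viehweg--Zuo and Brunebarbe \cite{Pet,JZ,VZ,Bru}, all punctures receive the same weight. Corrections depending on the degenerations were computed in low weights by Green, Griffiths and Kerr \cite{GGK}. On a compact curve, bounds in terms of the conductor can also be extracted from Zucker's theorem \cite{Zuc}.
\end{remark}

\begin{remark}
We prove Theorems \ref{thm:main} and \ref{thm:optimal} more generally for $\bigotimes_p(\det\cF^p)^{m_p}$, with any real $m_p\geq0$. The corresponding constants are defined in Section \ref{sec:weights}. Optimality is meant among complex variations, which is the class considered in \cite{BB}. We do not claim it for integral variations, nor for the error term.
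\end{remark}

\subsection{Examples}

\begin{example}
For a family of abelian varieties of dimension $g$ with semistable reduction, $c(\tau)$ is half the toric rank of the special fibre. In \eqref{eq:BB} every degenerate fibre has weight $g/2$.
\end{example}

\begin{example}
Suppose that $h^0,\dots,h^w$ are all non-zero, and consider a $w$-fold acquiring one node, with non-zero vanishing cycle. Apart from triples $(p,0,0)$, the local type consists of $(k,0,1)$ and $(k-1,0,-1)$ if $w=2k-1$, and of $(k,\frac12,0)$ if $w=2k$. In both cases $c(\tau)=b_w$. For quintic threefolds $\bh=(1,101,101,1)$. A transverse intersection with the discriminant then has weight $459$ in \eqref{eq:BB}, weight $55$ with Li's bound, and weight $2$ in Theorem \ref{thm:main}.
\end{example}

\begin{example}
For the mirror quintic family $\bh=(1,1,1,1)$ and $c(\V)=5$. The maximally unipotent point has weight $5$, the node has weight $2$, and the point with exponents $\frac15,\frac25,\frac35,\frac45$ has weight $4$. So \eqref{eq:alg} reads $\deg\bar L\leq1$. Equality holds, since $\cE^3,\dots,\cE^0$ have parabolic degrees $\frac15,\frac25,-\frac25,-\frac15$; see \cite{EKMZ}.
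\end{example}

\subsection{Two applications}
Assume that $D=\sum D_i$ has simple normal crossings. Let $M_i$ and $\tau_i$ be the monodromy and the local type on a disc transverse to $D_i$ at a general point. Put $c_i=c(\tau_i)$ if all the local monodromies are unipotent, and $c_i=\min\{c(\bh),\,b_w\rk(M_i-1)\}$ otherwise.

\begin{corollary}\label{cor:components}
For $f$ as in Theorem \ref{thm:main},
\[
T_{f,\bar L}(r)\lexc\sum_ic_iN^{[1]}_{f,D_i}(r)-c(\bh)\,\X(r)+S_f(r).
\]
\end{corollary}

Recall that $X$ is \emph{Borel hyperbolic modulo} $Z$ if every holomorphic map from an integral algebraic variety to $X$ whose image is not contained in $Z$ is algebraic. The next statement strengthens \cite[Theorem 1.5]{BB}, where every $c_i$ is replaced by $w^2\rk\cL/4$.

\begin{corollary}\label{cor:Borel}
If the local monodromies are quasi-unipotent, then $X$ is Borel hyperbolic modulo the union of $D$ and the augmented base locus of $\bar L-\sum c_iD_i$.
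\end{corollary}

\subsection{An Arakelov inequality between currents}
Theorem \ref{thm:main} is deduced from an inequality that holds on every Riemann surface.

\begin{theorem}[see Theorem \ref{thm:currents}]
Let $\Sigma$ be a closed discrete subset of a connected Riemann surface $B$, and $\V$ a variation on $B\setminus\Sigma$ with non-constant period map. There is a singular conformal metric $\lambda|dt|^2$ on $B$, bounded above by the Griffiths--Schmid metric, such that
\[
[C_1(L)]\leq c(\V)\,dd^c[\log\lambda]+\sum_{z\in\Sigma}c(\tau_z)\delta_z .
\]
\end{theorem}

The metric is built from a Jordan basis of the Higgs field over the field of meromorphic functions. Taking a weighted sum of semistability inequalities is an idea of Deligne \cite[\S2]{Pet}; compare also \cite{VZ,BCGT}. We apply it pointwise and keep track of the growth of every basis vector at the punctures.

\subsection{Variations with prescribed degenerations}
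Theorem \ref{thm:optimal} rests on the following existence result.

\begin{theorem}[see Theorem \ref{thm:existence}]
Let $s_1,\dots,s_m,q_1,\dots,q_4$ be distinct points of a compact Riemann surface of genus $g$, and let $\tau_1,\dots,\tau_m$ be any local types with Hodge numbers $\bh$. On the complement of these points there is a variation with local type $\tau_i$ at $s_i$ and
\[
\deg\bar L=c(\bh)(2g+1)+\sum_ic(\tau_i).
\]
\end{theorem}

These variations have $c(\V)=c(\bh)$. So they miss equality in \eqref{eq:alg} by at most $c(\bh)$, however large $g$ and $m$ are.

\subsection{Organization of the paper}
Section \ref{sec:Hodge} collects what we need from Hodge theory, and Section \ref{sec:weights} studies the numbers $c(\tau)$. The inequality between currents is proved in Section \ref{sec:currents}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:optimal} treats optimality. The two corollaries are proved in Section \ref{sec:applications}.

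\section{Reminders from Hodge theory}\label{sec:Hodge}

\subsection{Curvature}
We use $dd^c=\frac i{2\pi}\partial\bar\partial$. Consider a variation on a Riemann surface with local coordinate $t$. The bundle $\cE=\bigoplus\cE^p$ carries the Hodge metric, for which this sum is orthogonal, and the Higgs field $\theta=\bigoplus\theta_p$ with $\theta_p:\cE^p\to\cE^{p-1}\otimes\Omega^1$. We write $|\theta|$ for the Hilbert--Schmidt norm of $\theta(\partial_t)$, so that $|\theta|^2|dt|^2$ is the Griffiths--Schmid metric. Griffiths' curvature formula (\cite[Lemma 7.18]{Sch}, see also \cite[\S1]{Pet}) has two consequences.
\begin{enumerate}[(G1)]
\item $C_1(\det\cF^p)=|\theta_p|^2\frac i{2\pi}dt\wedge d\bar t$. In particular $\det\cE$ is flat.
\item If $e_1,\dots,e_n$ is a holomorphic frame of a $\theta$-stable subbundle of $\cE$, then $\log|e_1\wedge\dots\wedge e_n|^2$ is subharmonic.
\end{enumerate}

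From now on we fix a non-decreasing function $\ph:\Z\to\R$ and put
\[
\omega_\ph=\sum_p\ph(p)\,C_1(\det\cE^p)=\sum_p\big(\ph(p)-\ph(p-1)\big)C_1(\det\cF^p)\geq0 .
\]
The Griffiths line bundle corresponds to $\ph(p)=p$. In that case we omit $\ph$ from the notation.

\subsection{Filtered systems and local types}
We follow Simpson \cite{Sim}. A \emph{filtered system} on a punctured Riemann surface is a graded holomorphic bundle $\cE=\bigoplus\cE^p$ with a Higgs field $\theta$ of degree $-1$, together with the following data at each puncture. We are given a decreasing left-continuous family of graded locally free extensions $\cE_\alpha$, for $\alpha\in\R$, such that $\cE_{\alpha+1}=t\cE_\alpha$ and $\theta\cE_\alpha\subset\cE_\alpha\frac{dt}t$.

The residue of $\theta$ induces an operator $N$ of degree $-1$ on $\Gr_\alpha=\cE_\alpha/\cE_{>\alpha}$. Its weight filtration $W$ is characterized by two conditions: $NW_\ell\subset W_{\ell-2}$, and $N^\ell:\Gr^W_\ell\to\Gr^W_{-\ell}$ is bijective for $\ell\geq0$. The \emph{local type} $\tau$ is the family containing the triple $(p,\alpha,\ell)$, for $\alpha\in[0,1)$, with multiplicity $\dim\Gr^W_\ell\Gr_\alpha\cE^p$. A graded Jordan basis of $N$ splits $\tau$ into \emph{blocks}
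\[
\{(p-j,\ \alpha,\ n-2j):0\leq j\leq n\}.
\]
By an abstract local type we mean any finite union of blocks. It is \emph{unipotent} if all $\alpha_v$ vanish. At a point which is not a puncture, we take all $\alpha_v$ and $\ell_v$ to be zero.

\begin{theorem}[{\cite{Sch}, \cite[\S\S2--7]{Sim}; see also \cite{Moc,SS}}]\label{thm:norm}
Consider a variation on the punctured disc. Let $\cE_\alpha$ be the sheaf of sections whose Hodge norm is $O(|t|^{\alpha-\ep})$ for all $\ep>0$.
\begin{enumerate}[(a)]
\item These sheaves define a filtered system, and $|\theta|^2=O(|t|^{-2}|\log|t||^{-2})$.
\item The pair $(\Gr_\alpha,N)$ is isomorphic to the generalized eigenspace of the monodromy for the eigenvalue $e^{-2\pi i\alpha}$, equipped with the logarithm of the unipotent part.
\item Let $\epsilon_v\in\cE^{p_v}_{\alpha_v}$, for $v\in\tau$, lift a graded Jordan basis of $N$. Then, as $t\to0$ and uniformly in $(a_v)\in\C^\tau$,
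\begin{equation}\label{eq:norm}
\Big|\sum_va_v\epsilon_v\Big|^2\asymp\sum_v|a_v|^2\rho_v,\qquad\text{where }\rho_v=|t|^{2\alpha_v}\big|\log|t|\big|^{\ell_v}.
\end{equation}
\end{enumerate}
\end{theorem}

On a compact curve, the degree of a filtered bundle is $\deg\cE_0$ plus the sum of the exponents $\alpha_v$ over all punctures. A filtered system of degree zero is \emph{stable} if every proper non-zero $\theta$-stable subbundle has negative degree for the induced filtration.

\begin{theorem}[{\cite[\S\S6 and 8]{Sim}}]\label{thm:Simpson}
Every stable filtered system of degree zero on a compact curve is the filtered system of a variation on the complement of the punctures. Moreover $\int C_1(\det\cE^p)$ is the degree of the filtered bundle $\cE^p$.
\end{theorem}

We will use the norm estimate in the following form.

\begin{lemma}\label{lem:GS}
In the setting of Theorem \ref{thm:norm}, let $e_1,\dots,e_n$ be a meromorphic frame of $\cE^p_0$. Let $d_j$ be the Hodge distance from $e_j$ to the span of $e_1,\dots,e_{j-1}$. There are an enumeration $v_1,\dots,v_n$ of the elements of level $p$ of $\tau$, and integers $m_j$, such that $d_j^2\asymp|t|^{2m_j}\rho_{v_j}$.
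\end{lemma}

\begin{proof}
Write $e_1=\sum g_v\epsilon_v$ with $g_v$ meromorphic. Each non-zero function $|g_v|^2\rho_v$ is comparable to some $|t|^a|\log|t||^\ell$. So one of them, of index $v_1$, dominates the others up to a constant, and $d_1^2\asymp|g_{v_1}|^2\rho_{v_1}$.

Replace $\epsilon_{v_1}$ by $e_1/g_{v_1}$. In the normalized frame $(\rho_v^{-1/2}\epsilon_v)$ this change is given by a bounded unipotent matrix, so \eqref{eq:norm} still holds. Hence the images of the remaining $\epsilon_v$ satisfy \eqref{eq:norm} for the quotient metric on $\cE^p/\langle e_1\rangle$. We conclude by induction on $n$.
\end{proof}

\section{The weight of a local type}\label{sec:weights}

\subsection{Definitions}
Let $I=[a,b]$ be an interval of integers and $\ph_I$ the mean of $\ph$ on $I$. Put
\[
\kappa_I(k)=\sum_{i=k}^b(\ph(i)-\ph_I)\geq0\qquad(a<k\leq b).
\]
For a real sequence $x=(x_k)_{k\in I}$ with mean $\bar x$, summation by parts gives
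\begin{equation}\label{eq:Phi}
\Phi(x):=\sum_{a<k\leq b}\kappa_I(k)(x_k-x_{k-1})=\sum_{k\in I}(\ph(k)-\ph_I)x_k=\sum_{k\in I}\ph(k)(x_k-\bar x).
\end{equation}
Taking $x_k=k$, we find
\begin{equation}\label{eq:total}
\sum_k\kappa_I(k)=\frac12\sum_{a\leq j<i\leq b}(\ph(i)-\ph(j)).
\end{equation}

We now index chains by their levels. A chain with \emph{support} $I$ is a family $(v_k)_{k\in I}$ in $\tau$ with $v_k$ of level $k$. Its \emph{weight} is $\sum_k\kappa_I(k)\pi(v_k,v_{k-1})$. Let $c_\ph(\tau)$ be the largest total weight of a partition of $\tau$ into chains, and put
\[
c_\ph(\bh)=\frac12\sum_{i>j}(\ph(i)-\ph(j))\min(h^j,\dots,h^i),\qquad
c_\ph(\V)=\frac12\sum_{i>j}(\ph(i)-\ph(j))\,r_{ij}.
\]
Clearly $c_\ph(\V)\leq c_\ph(\bh)$, and \eqref{eq:total} gives $c_\ph(\tau)\leq c_\ph(\bh)$. For $\ph(p)=p$ we have $\kappa_I(k)=\frac12(b-k+1)(k-a)$, and we recover \eqref{eq:c}.

\subsection{Optimal partitions}
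As in \cite{Zel}, two intervals of integers are \emph{linked} if their union is an interval and neither contains the other.

\begin{proposition}\label{prop:generic}
Every local type $\tau$ has a partition into chains of total weight $c_\ph(\tau)$ in which, for all $j\leq i$, exactly $\min(h^j,\dots,h^i)$ supports contain $[j,i]$. In particular the supports of this partition depend only on $\bh$.
\end{proposition}

\begin{proof}
It suffices to find an optimal partition without linked supports. Indeed, suppose that fewer than $\min(h^j,\dots,h^i)$ of its supports contain $[j,i]$. Then the other supports cover $[j,i]$. The distinct maximal ones among them neither overlap nor are adjacent. So one of them contains $[j,i]$, a contradiction.

\smallskip\noindent\emph{Step 1: a perturbation.}
For small $\ep>0$ put $\beta(v)=\alpha_v-\ep(\ell_v-2p_v)$. For $p_u=p_v-1$, let $\pi_\ep(v,u)$ be the element of $(0,1]$ congruent modulo $\Z$ to
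\[
\beta(v)-\beta(u)=\alpha_v-\alpha_u-\ep(\ell_v-\ell_u-2).
\]
Then $\pi_\ep\to\pi$ as $\ep\to0$. There are finitely many partitions, so we may work with $\pi_\ep$ in place of $\pi$.

Call \emph{lift} of a chain $(v_k)$ a real sequence with $x_k\equiv\beta(v_k)$ modulo $\Z$ and $x_k-x_{k-1}\leq1$. For every lift, $\Phi(x)$ is at most the weight of the chain. Equality holds for the strictly increasing lifts, which exist and are unique up to adding an integer.

\smallskip\noindent\emph{Step 2: an exchange.}
Consider two chains with linked supports $[a,b]$ and $[a',b']$, where $a'<a\leq b'+1\leq b$. We will rearrange them into chains with supports $I=[a',b]$ and $J=[a,b']$, without decreasing the weight. Here $J$ may be empty. This increases the sum of the squares of the lengths, so finitely many such exchanges finish the proof.

Take increasing lifts $x$ on $[a,b]$ and $y$ on $[a',b']$. Translate $y$ by an integer so that
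\[
\min_{a\leq k\leq b'+1}(x_k-y_{k-1})\in(0,1].
\]
The mean of $x$ on $[a,b'+1]$ is at most $\bar x$, and the mean of $y$ on $[a-1,b']$ is at least $\bar y$. Hence $\bar x>\bar y$. For an index $k_0\in[a,b'+1]$ with $x_{k_0}-y_{k_0-1}\leq1$, define $z$ on $I$ and $s$ on $J$ by
\[
z_k=x_k,\ \ s_k=y_k\quad(k\geq k_0),\qquad\qquad z_k=y_k,\ \ s_k=x_k\quad(k<k_0).
\]
We rearrange the two chains in the same way. Then $z$ is a lift. We choose $k_0$ and a number $\mu$ as follows.

If $J$ is empty or $\ph_J\geq\ph_I$, take the largest possible $k_0$, and $\mu=\bar x$. For $k_0\leq k\leq b'$ we have $y_k<x_{k+1}-1\leq x_k$. So $s\leq x$ on $J$, and the new step $y_{k_0}-x_{k_0-1}$ of $s$, if it occurs, is at most $1$. Since $J$ is an initial segment of $[a,b]$, we get $\sum_J(s_k-\mu)\leq0$.

If $\ph_J<\ph_I$, take the smallest possible $k_0$, and $\mu=\bar y$. For $a\leq k<k_0$ we have $x_k>y_{k-1}+1\geq y_k$. So $s\geq y$ on $J$, and again the new step of $s$ is at most $1$. Since $J$ is a final segment of $[a',b']$, we get $\sum_J(s_k-\mu)\geq0$.

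In both cases $s$ is a lift. Define $\tilde z$ on $I$ to be $\bar y$ for $k<a$, $\bar x+\bar y-\mu$ on $J$, and $\bar x$ for $k>b'$. This sequence is non-decreasing, so $\Phi(\tilde z)\geq0$. At each level, omitting the undefined brackets,
\[
(x_k-\bar x)+(y_k-\bar y)=(z_k-\tilde z_k)+(s_k-\mu).
\]
In particular $\sum_I(z_k-\tilde z_k)=-\sum_J(s_k-\mu)$. Multiplying by $\ph(k)$, summing and using \eqref{eq:Phi}, we obtain
\[
\Phi(x)+\Phi(y)=\Phi(z)-\Phi(\tilde z)+\Phi(s)+(\ph_J-\ph_I)\sum_J(s_k-\mu)\leq\Phi(z)+\Phi(s).
\]
The terms involving $s$ are absent if $J$ is empty. So the weight has not decreased.
\end{proof}

\subsection{Proof of the bounds \eqref{eq:bounds}}
Take $\ph(p)=p$. By \eqref{eq:total}, $c(\bh)$ is the sum of all $\kappa_I(k)$ over the supports in Proposition \ref{prop:generic}. A support with $n\leq w+1$ elements contributes $n(n^2-1)/12\leq n\,w(w+2)/12$. This proves the first bound.

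For the second, note that $\kappa_I(k)\leq b_w$. So it is enough to show that the numbers $\pi(v,u)$ attached to the steps of a partition add up to at most $\rk(M-1)$.

Unless $\alpha_v=\alpha_u=0$, we have $\pi(v,u)\leq\{\alpha_v\}+\{-\alpha_u\}$. Each element of $\tau$ begins at most one step and ends at most one. Hence these steps contribute at most $\#\{v:\alpha_v\neq0\}$.

A step with $\alpha_v=\alpha_u=0$ and $\pi(v,u)\neq0$ has $\ell_v\geq1$ or $\ell_u\leq-2$. A block with $n+1$ elements contains exactly $n$ elements with $\ell\geq1$ or $\ell\leq-2$. So there are at most $\rk(N|_{\Gr_0})$ such steps. By Theorem \ref{thm:norm}(b), the two bounds add up to $\rk(M-1)$. \qed

\section{An Arakelov inequality between currents}\label{sec:currents}

If $c_\ph(\V)=0$, then $\omega_\ph=0$ by (G1), so we may leave this case aside.

\begin{theorem}\label{thm:currents}
Let $\Sigma$ be a closed discrete subset of a connected Riemann surface $B$, and $\V$ a variation on $B\setminus\Sigma$ with $c_\ph(\V)>0$. Let $R$ be the divisor of zeros of $\theta$ on $B\setminus\Sigma$. There is a singular conformal metric $\lambda|dt|^2$ on $B$ such that $\lambda\leq|\theta|^2$, the function $\log\lambda$ is locally a difference of subharmonic functions, and
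\begin{equation}\label{eq:currents}
[\omega_\ph]+c_\ph(\V)[R]\leq c_\ph(\V)\,dd^c[\log\lambda]+\sum_{z\in\Sigma}c_\ph(\tau_z)\delta_z .
\end{equation}
\end{theorem}

\begin{proof}
Write $c=c_\ph(\V)$.

\smallskip\noindent\emph{Step 1: the metric.}
Let $K$ be the field of meromorphic functions on $B$, and $\eta$ a non-zero meromorphic $1$-form. The meromorphic sections on $B$ of the bundle $\cE^p_0$ form a $K$-vector space of dimension $h^p$. On the sum of these spaces, $\theta/\eta$ is a $K$-linear operator of degree $-1$. Choose a graded Jordan basis. It consists of sections $e_{\nu,k}$ of $\cE^k_0$, for $1\leq\nu\leq n$ and $k$ in an interval $I_\nu=[a_\nu,b_\nu]$, such that
\[
\theta e_{\nu,k}=\eta\,e_{\nu,k-1}\quad(k>a_\nu),\qquad\theta e_{\nu,a_\nu}=0 .
\]
We number the intervals so that $\ph_{I_1}\geq\dots\geq\ph_{I_n}$. Exactly $r_{ij}$ of them contain $[j,i]$, so $\sum_{\nu,k}\kappa_{I_\nu}(k)=c$ by \eqref{eq:total}.

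Outside a closed discrete set $Z\supset\Sigma$, the $e_{\nu,k}$ form a holomorphic frame and $\eta$ has no zero or pole. There the $e_{\mu,k}$ with $\mu\leq\nu$ span a graded $\theta$-stable subbundle $\cS_\nu$. Put
\[
u_{\nu,k}=\log\operatorname{dist}(e_{\nu,k},\cS_{\nu-1})^2,\qquad
\lambda_{\nu,k}=\exp(u_{\nu,k-1}-u_{\nu,k})\,|\eta/dt|^2\quad(k>a_\nu).
\]
Since $\theta$ preserves $\cS_{\nu-1}$, we have $\lambda_{\nu,k}\leq|\theta|^2$. Define $\lambda$ as the weighted geometric mean given by
\[
c\log\lambda=\sum_{\nu,k}\kappa_{I_\nu}(k)\log\lambda_{\nu,k}.
\]
Then $\lambda|dt|^2$ does not depend on the coordinate, and $\lambda\leq|\theta|^2$.

\smallskip\noindent\emph{Step 2: the inequality outside $Z$.}
The function $\psi_\nu=\sum_{\mu\leq\nu}\sum_ku_{\mu,k}$ is the logarithm of the squared norm of a holomorphic frame of $\det\cS_\nu$. It is subharmonic by (G2), and $\psi_n$ is harmonic by (G1). Similarly $C_1(\det\cE^k)=-dd^c\sum_\nu u_{\nu,k}$. Now \eqref{eq:Phi} gives, with $\psi_0=0$,
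\begin{align*}
\sum_{\nu,k}\ph(k)u_{\nu,k}&=\sum_\nu\Phi(u_{\nu,\bullet})+\sum_\nu\ph_{I_\nu}(\psi_\nu-\psi_{\nu-1})\\
&=-c\log\lambda+c\log|\eta/dt|^2+\sum_{\nu<n}(\ph_{I_\nu}-\ph_{I_{\nu+1}})\psi_\nu+\ph_{I_n}\psi_n .
\end{align*}
Applying $-dd^c$, we get
\begin{equation}\label{eq:pointwise}
0\leq\omega_\ph\leq c\,dd^c\log\lambda\qquad\text{on }B\setminus Z .
\end{equation}

\noindent\emph{Step 3: the points of $Z$.}
Let $t$ be a coordinate centred at $z\in Z$. Apply Lemma \ref{lem:GS} at each level. We obtain a partition of $\tau_z$ into chains $(v_{\nu,k})_{k\in I_\nu}$ such that, with $v=v_{\nu,k}$ and $u=v_{\nu,k-1}$,
\[
\lambda_{\nu,k}\asymp|t|^{-2\pi_{\nu,k}}\big|\log|t|\big|^{\ell_u-\ell_v},\qquad\pi_{\nu,k}\equiv\alpha_v-\alpha_u\pmod\Z .
\]
On the other hand $\lambda_{\nu,k}=O(|t|^{-2}|\log|t||^{-2})$ by Theorem \ref{thm:norm}(a). So either $\pi_{\nu,k}<1$, or $\pi_{\nu,k}=1$ and $\ell_u\leq\ell_v-2$. By \eqref{eq:pi}, this means that $\pi_{\nu,k}\leq\pi(v,u)$. Therefore
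\[
\gamma_z:=\sum_{\nu,k}\kappa_{I_\nu}(k)\pi_{\nu,k}\leq c_\ph(\tau_z).
\]
If $z\notin\Sigma$, the bound $\lambda_{\nu,k}\leq|\theta|^2$ gives $\gamma_z\leq-c\cdot\ord_z\theta$.

We have $c\log\lambda+\gamma_z\log|t|^2=O(\log|\log|t||)$. For $\ep>0$, the function $c\log\lambda+(\gamma_z+\ep)\log|t|^2$ is therefore bounded above near $z$. It is subharmonic on a punctured neighbourhood by \eqref{eq:pointwise}, so it extends subharmonically. Its Riesz measure dominates $[\omega_\ph]$. Letting $\ep\to0$, we find $[\omega_\ph]\leq c\,dd^c[\log\lambda]+\gamma_z\delta_z$ near $z$. This proves \eqref{eq:currents}.
\end{proof}

If $B$ is compact of genus $g$, then $dd^c[\log\lambda]$ has total mass $2g-2$. Integrating \eqref{eq:currents} gives \eqref{eq:alg}.

\section{Proof of the main theorem}\label{sec:main}

\subsection{The inequality on a parabolic surface}
Let $B$ be parabolic. For large regular values $r$ of $\sigma$, the form $d^c\log\sigma$ induces a positive measure $\mu_r$ on $\partial B(r)$, whose mass $m_0$ does not depend on $r$. Jensen's formula \cite[Proposition 3.1]{PS} says that
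\[
T_{dd^c[\psi]}(r)=\int\psi\,d\mu_r+O(1)
\]
whenever $\psi$ is locally a difference of subharmonic functions. The next lemma is the logarithmic derivative lemma of \cite[Section 2.5]{BB}, which builds on \cite{PS}. We include the short proof.

\begin{lemma}\label{lem:LDL}
One has $\X(r)\leq O(\log r)$. Moreover, let $\lambda|dt|^2$ be a singular conformal metric such that $\log\lambda$ is locally a difference of subharmonic functions. If $\lambda\frac i{2\pi}dt\wedge d\bar t\leq\Theta$ for a locally integrable form $\Theta$, then
\[
T_{dd^c[\log\lambda]}(r)\lexc-\X(r)+O(\log r+\log^+T_\Theta(r)).
\]
\end{lemma}

\begin{proof}
Fix a large regular value $r_0$. The form $\partial\log\sigma$ is holomorphic near $\{\sigma\geq r_0\}$. By the Poincar\'e--Hopf theorem, it has $\chi(B(r_0))-\chi(B(\rho))$ zeros in $B(\rho)\setminus B(r_0)$, for every regular value $\rho>r_0$. This gives the first claim.

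Choose a conformal metric $\lambda_0|dt|^2$ that is smooth and positive near $\overline{B(r_0)}$ and equal to $|\partial\log\sigma|^2$ outside $B(r_0)$. Then $T_{dd^c[\log\lambda_0]}(r)=-\X(r)+O(\log r)$. By Jensen's formula and the concavity of the logarithm,
\[
T_{dd^c[\log\lambda]}(r)\leq-\X(r)+m_0\log\int\frac\lambda{\lambda_0}\,d\mu_r+O(\log r).
\]
Put $a(r)=\Theta(B(r))=rT_\Theta'(r)$. Since $d\log\sigma\wedge d^c\log\sigma=\lambda_0\frac i{2\pi}dt\wedge d\bar t$ outside $B(r_0)$, the last integral is at most $ra'(r)$ for almost all large $r$. Borel's growth lemma gives $a'\lexc(1+a)^2$ and $T'_\Theta\lexc(1+T_\Theta)^2$, and the result follows.
\end{proof}

By (G1), the metric of Theorem \ref{thm:currents} satisfies the hypothesis with $\Theta=[\omega]$. We obtain the following inequality, which involves no ambient variety.

\begin{theorem}\label{thm:intrinsic}
In the setting of Theorem \ref{thm:currents}, assume that $B$ is parabolic, and let $\Delta_\ph=\sum_{z\in\Sigma}c_\ph(\tau_z)\delta_z$. Then
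\[
T_{[\omega_\ph]}(r)+c_\ph(\V)\,T_{[R]}(r)\lexc T_{\Delta_\ph}(r)-c_\ph(\V)\,\X(r)+O\big(\log r+\log^+T_{[\omega]}(r)\big).
\]
\end{theorem}

\subsection{The canonical extension}\label{ssec:extension}
Now let $\V$ be a variation on $X\setminus D$. Consider a coordinate polydisc in which $D=\{z_1\cdots z_k=0\}$. By the Schwarz lemma for period maps \cite{GS}, we have $0\leq\omega_\ph\leq C\,dd^cP$ there, where
\[
P=-\sum_{i\leq k}\log(-\log|z_i|^2)-\sum_{i>k}\log(1-|z_i|^2).
\]
So $\omega_\ph$ has finite mass on $X$, and its extension by zero $[\omega_\ph]$ is closed by the Skoda--El Mir theorem. We define $\bar L_\ph$ as its cohomology class. For quasi-unipotent monodromies, $\bar L$ is the first Chern class of the Griffiths parabolic line bundle. For unipotent ones it is that of the Deligne--Schmid extension; see \cite[Theorem 2.1]{Bru}.

\begin{lemma}\label{lem:compare}
For $f$ as in Theorem \ref{thm:main},
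\[
T_{f,\bar L_\ph}(r)-O(1+\log^+T_{f,A}(r))\leq T_{[f^*\omega_\ph]}(r)\leq T_{f,\bar L_\ph}(r)+O(1).
\]
\end{lemma}

\begin{proof}
On the polydisc, write $[\omega_\ph]=dd^c\psi_0$. The current $dd^cP$ is positive and does not charge $D$. So both $\psi_0$ and $CP-\psi_0$ agree off $D$ with plurisubharmonic functions, and they are locally bounded above.

Now write $[\omega_\ph]=\Omega+dd^c\psi$ on $X$, with $\Omega$ smooth. Let $s_D$ be the canonical section of $\mathcal O_X(D)$, with a metric such that $\|s_D\|^2\leq1/e$. By the above,
\[
-C'\log(-\log\|s_D\|^2)-C'\leq\psi\leq C' .
\]
In particular $dd^c[\psi\circ f]$ has no atoms, and $[f^*\omega_\ph]=f^*\Omega+dd^c[\psi\circ f]$. Jensen's formula gives the upper bound. For the lower bound we use in addition the concavity of the logarithm and the First Main Theorem, in the form $\int-\log\|s_D\circ f\|^2d\mu_r\leq T_{f,\mathcal O(D)}(r)+O(1)$.
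\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:intrinsic} to $f^*\V$ with $\Sigma=f^{-1}(D)$, and discard the term $T_{[R]}$. If $c_\ph(f^*\V)=0$, the resulting inequality is trivially true. Since $\X(r)\leq O(\log r)$, we may replace $c_\ph(f^*\V)$ by the larger number $c_\ph(\bh)$. Lemma \ref{lem:compare}, applied to $\omega_\ph$ and to $\omega$, then gives
\[
T_{f,\bar L_\ph}(r)\lexc T_{\Delta_\ph}(r)-c_\ph(\bh)\,\X(r)+S_f(r).
\]
The theorem is the case $\ph(p)=p$.
\end{proof}

\section{Optimality}\label{sec:optimal}

If some Hodge numbers vanish, local types split along the maximal intervals on which $h^p>0$. The constants $c_\ph(\tau)$ and $c_\ph(\bh)$ are additive for this splitting, and we can take direct sums of variations. So in the constructions below we may assume that $h^p>0$ for $0\leq p\leq w$.

\subsection{Deforming a Higgs field near a point}
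Let $C$ be a compact Riemann surface. We say that a filtered system on $C$ has \emph{maximal rank} if $r_{ij}=\min(h^j,\dots,h^i)$ for all $i>j$. For such systems, every local deformation extends to $C$.

\begin{lemma}\label{lem:glue}
Let $(\cE,\theta)$ be a stable filtered system of degree zero and maximal rank on $C$, and let $s_1,\dots,s_m\in C$. On a disc $U_i$ around each $s_i$, let $\theta_\zeta$ be a Higgs field of degree $-1$ that is meromorphic in $(t,\zeta)$ and holomorphic near $(U_i\setminus\{s_i\})\times\{0\}$, with $\theta_0=\theta$. Assume that $(\cE,\theta_\zeta)$ is a filtered system on $U_i$, the filtration being trivial at any new pole.

Then, for small $\zeta$, there is a stable filtered system of maximal rank on $C$ with the same degrees $\deg\cE^p$. It is isomorphic to $(\cE,\theta_\zeta)$ on fixed smaller discs around the $s_i$, and to $(\cE,\theta)$ outside them.
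\end{lemma}

\begin{proof}
Consider the operators of degree $-1$ on $\bigoplus\C^{h^p}$ whose iterates all have maximal rank. They form an open set $O$. The ranks determine the graded Jordan form, so $O$ is a single orbit of $G=\prod\mathrm{GL}(h^p,\C)$.

A meromorphic Jordan basis trivializes $\cE$ on a small closed annulus around $s_i$, in such a way that $\theta=\vartheta\,dt$ with $\vartheta\in O$ constant. The map $g\mapsto g\vartheta g^{-1}$ from $G$ to $O$ is a submersion, so it has a local holomorphic section $\Gamma$ with $\Gamma(\vartheta)=1$. For small $\zeta$, the matrix $\Gamma(\theta_\zeta/dt)$ is an isomorphism from $(\cE,\theta)$ to $(\cE,\theta_\zeta)$ on the annulus. We use it to glue the outer system to the inner one.

The result is a holomorphic family of graded filtered bundles, equal to $\cE$ at $\zeta=0$, so the degrees are constant. Stability is open by the usual argument (cf.\ \cite{Yok}). Indeed, invariant subbundles of degree $\geq0$ form a bounded family. By properness of the relative Quot space, such subbundles for a sequence $\zeta\to0$ would have a limit in $\cE$ whose saturation has degree $\geq0$. This limit is $\theta$-stable, because the Higgs field is unchanged outside the discs.
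\end{proof}

\subsection{The construction}

\begin{theorem}\label{thm:existence}
Let $C$ have genus $g$, and let $s_1,\dots,s_m,q_1,\dots,q_4\in C$ be distinct. Let $\tau_1,\dots,\tau_m$ be local types with Hodge numbers $\bh$. On the complement of these points there is a variation of maximal rank, with local type $\tau_i$ at $s_i$, such that
\begin{equation}\label{eq:degree}
\deg\bar L_\ph=c_\ph(\bh)(2g+1)+\sum_ic_\ph(\tau_i).
\end{equation}
If the $\tau_i$ are unipotent, the monodromies at the $q_j$ can be taken quasi-unipotent.
\end{theorem}

\begin{proof}
\emph{Step 1: a direct sum with the right degrees.}
Proposition \ref{prop:generic} gives, for each $i$, an optimal partition of $\tau_i$ into chains $(v^i_{\nu,k})_{k\in I_\nu}$. The supports $I_\nu=[a_\nu,b_\nu]$, for $1\leq\nu\leq n$, do not depend on $i$, and one of them is $[0,w]$. For $a_\nu<k\leq b_\nu$ define a function $\pi_{\nu,k}$ on $C$. It equals $\pi(v^i_{\nu,k},v^i_{\nu,k-1})$ at $s_i$, it equals $1$ at $q_1,q_2,q_3$, and it vanishes elsewhere.

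A finitely supported function $d:C\to\R$ defines a filtered line bundle of degree $\sum_zd(z)$ with a meromorphic section $e$. By definition, $\phi e$ lies in the step $\alpha$ of the filtration at $z$ when $\ord_z\phi+d(z)\geq\alpha$. Fix a non-zero meromorphic $1$-form $\eta$. We choose functions $d_{\nu,k}$, for $k\in I_\nu$, subject to
\begin{equation}\label{eq:d}
d_{\nu,k}(z)-d_{\nu,k-1}(z)=\ord_z\eta+\pi_{\nu,k}(z).
\end{equation}
They are determined by $d_{\nu,b_\nu}$, which we specify as follows. At $s_i$ it is the exponent $\alpha$ of $v^i_{\nu,b_\nu}$. At $q_1$ it is $\nu/(n+1)$. At $q_2$ it is the number for which $\sum_k\sum_zd_{\nu,k}(z)=0$. Elsewhere it vanishes.

Let $L_{\nu,k}$ and $e_{\nu,k}$ be the corresponding filtered line bundles and sections. On $S_\nu=\bigoplus_kL_{\nu,k}$, with $L_{\nu,k}$ at level $k$, put $\theta e_{\nu,k}=\eta\,e_{\nu,k-1}$ and $\theta e_{\nu,a_\nu}=0$. By \eqref{eq:d}, $\theta$ maps $(L_{\nu,k})_\alpha$ onto $(L_{\nu,k-1})_{\alpha+1-\pi_{\nu,k}(z)}\frac{dt}t$ at each point $z$. So $S_\nu$ is a filtered system of degree zero, with punctures at the $s_i$ and at $q_1,q_2,q_3$. Moreover
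\begin{equation}\label{eq:steps}
\deg L_{\nu,k}-\deg L_{\nu,k-1}=2g+1+\sum_i\pi_{\nu,k}(s_i)>0 .
\end{equation}
The invariant subbundles of $S_\nu$ are the $\bigoplus_{k\leq j}L_{\nu,k}$, so $S_\nu$ is stable. The $S_\nu$ are pairwise non-isomorphic, because their exponents at $q_1$ differ.

The sum $\cE=\bigoplus S_\nu$ has maximal rank. By \eqref{eq:Phi}, \eqref{eq:total} and \eqref{eq:steps}, the number $\sum_p\ph(p)\deg\cE^p$ is the right-hand side of \eqref{eq:degree}.

\smallskip\noindent\emph{Step 2: making the sum stable.}
The system $\cE$ is a sum of pairwise non-isomorphic stable systems of degree zero. So its invariant subbundles of degree $\geq0$ are the partial sums $S_J=\bigoplus_{\nu\in J}S_\nu$. Degrees of subbundles lie in finitely many classes modulo $\Z$. Hence all other invariant subbundles have degree at most $-\delta_0$, for some $\delta_0>0$.

For each $p$, choose a line in the fibre $\cE^p_{q_4}$ that lies in no proper partial sum of the lines $(L_{\nu,p})_{q_4}$. Put a filtration at $q_4$ by giving this line the exponent $(h^p-1)\delta$ and the quotient the exponent $-\delta$, where $\delta>0$ is small and rational. Since $\theta$ is holomorphic at $q_4$, we still have a filtered system. No $\deg\cE^p$ changes, and the degree of any subbundle changes by $O(\delta)$, uniformly.

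If $0<\rk S_J^p<h^p$, the degree of $S_J^p$ drops by $\delta\rk S^p_J$. Otherwise it is unchanged. One of the supports is $[0,w]$, so every proper non-empty $J$ has a level of the first kind. For small $\delta$ the new system is therefore stable.

\smallskip\noindent\emph{Step 3: adjusting the residues.}
At $s_i$, generators of the lattices $(L_{\nu,k})_0$ give a frame $(\epsilon_v)_{v\in\tau_i}$ that splits the filtration, with $\epsilon_v$ of level $p_v$ and exponent $\alpha_v$. Let $W_\ell\subset\bigoplus_{0\leq\alpha<1}\Gr_\alpha$ be spanned by the $\epsilon_v$ with $\ell_v\leq\ell$. The graded residue $N'$ of $\theta$ involves only the steps with $\pi(v,u)=1$. Hence $N'W_\ell\subset W_{\ell-2}$, by \eqref{eq:pi}.

Split $\tau_i$ into blocks. Let $N$ send each $\epsilon_v$ to the next vector of its block, and the last vector to zero. Its weight filtration is $W$. We apply Lemma \ref{lem:glue} to $\theta_\zeta=\theta+\zeta N\frac{dt}t$. The new graded residue $N'+\zeta N$ maps $W_\ell$ into $W_{\ell-2}$. The determinant of
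\[
(N'+\zeta N)^\ell:\Gr^W_\ell\longrightarrow\Gr^W_{-\ell}
\]
is a polynomial in $\zeta$ with non-zero leading coefficient. So, for small $\zeta\neq0$, the weight filtration of $N'+\zeta N$ is $W$, and the local type is exactly $\tau_i$.

Theorem \ref{thm:Simpson} now provides the variation. If the $\tau_i$ are unipotent, all the exponents we have chosen are rational, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}}
The argument is the same for every $\ph$, so we omit it from the notation. We first show that the hypothesis implies
\begin{equation}\label{eq:hyp}
\deg\bar L\leq\gamma\cdot(2g-2)+\sum_s\gamma(\tau_s)
\end{equation}
for every variation with Hodge numbers $\bh$ on a punctured curve $C$ of genus $g\geq1$.

Take a real harmonic $1$-form on $C$ whose periods generate $\Z$, and let $f:B\to C$ be the associated infinite cyclic cover. The form lifts to $du$, with $u$ harmonic and proper, so $\sigma=e^{|u|}$ makes $B$ parabolic. Every fibre of $f$ has $2\log\rho+O(1)$ points in $B(\rho)$. Hence
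\[
T_{f^*\Theta}(r)=\Theta(C)(\log r)^2+O(\log r)
\]
for every finite measure $\Theta$ on $C$. The form $\partial u$ descends to a holomorphic form on $C$ with $2g-2$ zeros. As in the proof of Lemma \ref{lem:LDL}, this gives $-\X(r)=(2g-2)(\log r)^2+O(\log r)$. Since $S_f(r)=O(\log r)$, we obtain \eqref{eq:hyp}.

When $g=1$ we may use instead the universal cover $f:\C\to C$. Then $T_{f^*\Theta}(r)=a\,\Theta(C)r^2+O(r)$ for a constant $a>0$, while $\X$ and $S_f$ are $O(\log r)$. So entire curves suffice to prove \eqref{eq:hyp} in genus one.

Apply \eqref{eq:hyp} to the variation of Theorem \ref{thm:existence} with $\tau_1=\dots=\tau_m=\tau$. We get
\begin{equation}\label{eq:limit}
2g\,c(\bh)+m\,c(\tau)\leq2g\,\gamma+m\,\gamma(\tau)+O(1),
\end{equation}
uniformly in $g$ and $m$. Taking $m=0$ and $g\to\infty$ gives $\gamma\geq c(\bh)$. Taking $g=1$ and $m\to\infty$ gives $\gamma(\tau)\geq c(\tau)$.

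Finally, suppose that the hypothesis holds only for unipotent monodromies, and let $\tau$ be unipotent. Pull the variation back by a cyclic cover of degree $d$ that is totally ramified at $q_1,\dots,q_4$ and \'etale elsewhere. For suitable $d$ all the local monodromies become unipotent. The cover has $dm$ punctures of type $\tau$ and four others, and its genus $g'$ satisfies $2g'-2=d(2g+2)-4$. Dividing \eqref{eq:hyp} by $d$, we obtain \eqref{eq:limit} again. \qed

\section{Boundary components and Borel hyperbolicity}\label{sec:applications}

An operator of degree $-1$ on $\bigoplus\C^{h^p}$ defines a unipotent local type through its graded Jordan form. To handle the points where several components of $D$ meet, we need the following subadditivity property.

\begin{proposition}\label{prop:sub}
Let $N_1(\zeta),\dots,N_n(\zeta)$ be holomorphic families of operators of degree $-1$, with $N_j(\zeta)$ of type $\tau_j$ for small $\zeta\neq0$. Let $\tau$ be the type of $\sum_jN_j(0)$. Then $c(\tau)\leq\sum_jc(\tau_j)$.
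\end{proposition}

\begin{proof}
As before we may assume that all $h^p$ are positive. Take the stable system constructed in Theorem \ref{thm:existence}, with $g=1$ and with $m$ punctures of type $\tau$. Near each of them, in a suitable graded frame of $\cE_0$, we have $\theta=\big(\sum_jN_j(0)/t+H(t)\big)dt$ with $H$ holomorphic. Apply Lemma \ref{lem:glue} to
\[
\theta_\zeta=\Big(\sum_j\frac{N_j(\zeta)}{t-j\zeta}+H(t)\Big)dt .
\]
By Theorem \ref{thm:Simpson}, we obtain a variation with the same $\deg\bar L$, in which each of these punctures has split into $n$ punctures of types $\tau_1,\dots,\tau_n$. Then \eqref{eq:alg} gives
\[
3c(\bh)+m\,c(\tau)\leq4c(\bh)+m\sum_jc(\tau_j),
\]
and we let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:components}]
Let $z\in f^{-1}(D)$ and $x=f(z)$. Below, $i$ runs over the components $D_i$ through $x$, and $m_i=\ord_zf^*D_i$. By Theorem \ref{thm:main}, it suffices to show that $c(\tau_z)\leq\sum c_i$.

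Choose the monodromies $M_i$ in a polydisc around $x$. Then $M_z=\prod M_i^{m_i}$, so $\rk(M_z-1)\leq\sum\rk(M_i-1)$. Together with \eqref{eq:bounds}, this settles the non-unipotent case.

In the unipotent case, the Deligne--Schmid extension of $(\cE,\theta)$ commutes with pull-back. So $\tau_z$ is the type of $\sum m_iN_i(x)$, where $N_i$ is the residue of $\theta$ along $D_i$. Along a general arc in $D_i$ starting at $x$, the operator $m_iN_i$ has type $\tau_i$ away from $x$. Proposition \ref{prop:sub} therefore applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Borel}]
We argue as in \cite[Section 5]{BB}. By \cite{JK}, it is enough to treat a non-constant holomorphic map $f$ from a smooth affine curve $B$. We equip $B$ with $\sigma=|\phi|$ for a finite algebraic map $\phi:B\to\C$, so that $\X(r)=O(\log r)$.

Suppose that $f(B)$ lies neither in $D$ nor in the augmented base locus. Then the $\mathbb Q$-line bundle $\bar L-\sum c_iD_i$ is the sum of an ample $\mathbb Q$-divisor $A$ and an effective one whose support does not contain $f(B)$. The First Main Theorem and Corollary \ref{cor:components} give
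\[
T_{f,A}(r)\leq T_{f,\bar L}(r)-\sum_ic_iN^{[1]}_{f,D_i}(r)+O(1)\lexc O(\log r+\log^+T_{f,A}(r)).
\]
Since $T_{f,A}$ is increasing, it follows that $T_{f,A}(r)=O(\log r)$. So $f$ is algebraic by \cite[Proposition 5.9]{GK}.
\end{proof}

\end{document}
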